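\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qa}{\mathsf{a}}
\newcommand{\qb}{\mathsf{b}}
\newcommand{\qc}{\mathsf{c}}

\begin{document}

\title{Betti Tables in Projective Dimension Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Erman's conjecture that, in projective dimension two, every lattice point of the Boij--S\"oderberg cone is the Betti table of a module. Over any field, the module can be taken to be a direct sum of shifted quotients of monomial ideals in two variables. We also determine the Betti tables of all finitely generated graded modules over the coordinate ring of a rational normal curve, which Kummini and Sam had described up to a rational multiple. Both results follow from one procedure for rounding a Boij--S\"oderberg decomposition.
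\end{abstract}

\subjclass[2020]{13D02; 13C14; 05E40}
\maketitle

\section{Introduction}\label{sec:intro}

Let $M$ be a finitely generated graded module over a polynomial ring with coefficients in a field~$\kk$, and let $\beta(M)$ denote its Betti table, with entries $\beta_{i,j}(M)=\dim_\kk\Tor_i(M,\kk)_j$. Boij and S\"oderberg~\cite{BS08} conjectured that the cone spanned by the Betti tables of Cohen--Macaulay modules is generated by certain explicit `pure' tables. This was established by Eisenbud, Fl{\o}ystad and Weyman~\cite{EFW11} and Eisenbud and Schreyer~\cite{ES09}, and it was extended to all modules in~\cite{BS12}. Betti tables are therefore understood up to a rational multiple.

These results do not say which lattice points of the cone are Betti tables. Erman~\cite{Erman09} took up this problem by comparing the semigroup $B_{\mathrm{mod}}$ of Betti tables with the semigroup $B_\NN$ of all lattice points in the cone. The two differ in general. He proved that they agree in projective dimension one and, using work of S\"oderberg~\cite{Soderberg06}, for level modules of projective dimension two. He then conjectured \cite[Section~1]{Erman09} that
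\begin{equation}\label{eqn:conjecture}
B_{\mathrm{mod}}=B_\NN\qquad\text{for tables of projective dimension two.}
\end{equation}
As far as we know, the conjecture has remained open. We refer to \cite{Floystad12} for a survey of the subject.

This paper has two aims. The first is to prove \eqref{eqn:conjecture} by constructing a module for every lattice point. The second is to solve the same problem over the cones on rational normal curves, where free resolutions are usually infinite. Pure tables are defined in \eqref{eqn:pure} below.

\begin{Theorem}\label{thm:main}
Let $\kk$ be any field, and let $\beta$ be a table with integer entries such that $\beta_{i,j}=0$ for $i\geq 3$. The following are equivalent:
\begin{enumerate}
\item[$1)$] some positive multiple of $\beta$ is the Betti table of a module over a polynomial ring, in some number of variables and over some field;
\item[$2)$] $\beta$ is a non-negative rational combination of pure tables;
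\item[$3)$] $\beta$ is the Betti table of a finite direct sum of modules of the form $(I/J)(h)$, where $h\in\ZZ$ and $J\subseteq I$ are monomial ideals in $\kk[x,y]$.
\end{enumerate}
In particular, Erman's conjecture \eqref{eqn:conjecture} holds over every field.
\end{Theorem}

\begin{Remark}\quad
\begin{enumerate}
\item A standard graded $\kk$-algebra containing a regular sequence $x,y$ of linear forms is free over $\kk[x,y]$, so the tables of Theorem~\ref{thm:main} occur over every such algebra. In particular, the set of Betti tables of projective dimension at most two over $\kk[x_1,\dots,x_n]$ is the same for all fields $\kk$ and all $n\geq 2$.
\item The bound on the projective dimension is sharp, as is well known. The table with entries $1,2,2,1$ in positions $(0,0),(1,1),(2,3),(3,4)$ is pure in the sense of \cite{BS08}, so a multiple of it is a Betti table. It is not a Betti table itself, because two independent linear forms have a syzygy of degree two.
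\end{enumerate}
\end{Remark}

For the second result, fix $m\geq 2$ and let $R=\bigoplus_{p\geq 0}\kk[x,y]_{mp}$ be the coordinate ring of the rational normal curve of degree $m$, with its standard grading. Over $\mathbb{C}$, this is the cyclic quotient singularity $\frac1m(1,1)$. Kummini and Sam~\cite{KS15} described the cone spanned by the Betti tables of graded $R$-modules. We determine which of its points come from modules.

\begin{Theorem}\label{thm:curve}
Let $\kk$ be any field. A table $\gamma$ is the Betti table of a finitely generated graded $R$-module if and only if:
\begin{enumerate}
\item[$1)$] some positive multiple of $\gamma$ is the Betti table of such a module; and
\item[$2)$] all entries of $\gamma$ are integers, and $m$ divides $\gamma_{3,j}$ for all $j$.
\end{enumerate}
In particular, the semigroup of Betti tables over $R$ is saturated in the group that it generates.
\end{Theorem}

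Quotients of monomial ideals in two variables were used to construct level modules in~\cite{Soderberg06}, and modules with pure resolutions in~\cite{BF11,BS08}. The new point here is how to choose the ideals for an arbitrary table. We regard its Boij--S\"oderberg decomposition as a path in the plane, and we cut the path at the lattice points that lie on it. The unit squares crossed by each piece then prescribe a pair of monomial ideals. For Theorem~\ref{thm:curve}, we lift modules from $R$ to $\kk[x,y]$. A table with integer entries may lift to one with fractional entries, so we set up the construction in such a way that it also rounds these.

The paper is organised as follows. Section~\ref{sec:prelim} recalls the decomposition theorem and computes the Betti table of a quotient of monomial ideals. In Section~\ref{sec:ladders}, we define combinatorial objects called ladders and attach a module to each of them. In Section~\ref{sec:rounding}, we cut a decomposition into ladders and deduce Theorem~\ref{thm:main}. Theorem~\ref{thm:curve} is proved in Section~\ref{sec:curves}.

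\medskip

\noindent\textbf{Conventions.}
We fix a field $\kk$ and write $S=\kk[x,y]$ and $\mathfrak{m}=(x,y)$. Polynomial rings carry the standard grading, and all modules are graded and finitely generated. A \emph{table} is an array $\beta=(\beta_{i,j})_{i\geq 0,\,j\in\ZZ}$ of rational numbers such that, for each $i$, the \emph{column} $(\beta_{i,j})_{j\in \ZZ}$ has finitely many nonzero entries. The table $\eps_{i,j}$ has entry $1$ in position $(i,j)$ and $0$ elsewhere.

\section{Preliminaries}\label{sec:prelim}

\subsection{Pure tables and chains}
A \emph{degree sequence} is a triple of the form $(a,b,c)$, $(a,b,\infty)$ or $(a,\infty,\infty)$, where $a<b<c$ are integers. We order degree sequences componentwise. The corresponding \emph{pure tables} are
\begin{equation}\label{eqn:pure}
\begin{gathered}
\pi(a,b,c)\coloneqq\frac{c-b}{c-a}\,\eps_{0,a}+\eps_{1,b}+\frac{b-a}{c-a}\,\eps_{2,c},\\
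\pi(a,b,\infty)\coloneqq\eps_{0,a}+\eps_{1,b},\qquad \pi(a,\infty,\infty)\coloneqq\eps_{0,a}.
\end{gathered}
\end{equation}
Let $\mathcal{C}$ denote the cone of non-negative rational combinations of pure tables. A \emph{chain decomposition} of a table $\beta$ is an expression
\begin{equation}\label{eqn:chain}
\beta=q_1\pi(d^1)+\dots+q_w\pi(d^w),
\end{equation}
where $d^1<\dots<d^w$ are degree sequences and $q_1,\dots,q_w$ are positive rational numbers. The only result from Boij--S\"oderberg theory that we need is the following special case of the main theorem of~\cite{BS12}, which builds on~\cite{ES09}.

\begin{Theorem}\label{thm:BS}
The Betti table of a module of projective dimension at most two over a polynomial ring, with coefficients in any field, admits a chain decomposition.
\end{Theorem}

\subsection{Quotients of monomial ideals}
We identify a point $P=(P^x,P^y)\in\ZZ^2$ with the Laurent monomial having these exponents, and we write $|P|\coloneqq P^x+P^y$ for its degree. The order on $\ZZ^2$ is componentwise, and $P<Q$ means that $P\leq Q$ and $P\neq Q$. We write $P\vee Q$ and $P\wedge Q$ for the componentwise maximum and minimum.

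A \emph{monomial subquotient} is a module $I/J$, where $J\subseteq I$ are $S$-submodules of $\kk[x^{\pm1},y^{\pm1}]$ generated by finitely many monomials; we allow $J=0$. Multiplying by a monomial shows that these are, up to isomorphism, the summands appearing in Theorem~\ref{thm:main}(3).

A \emph{staircase} is a finite sequence in $\ZZ^2$ whose first coordinates strictly increase and whose second coordinates strictly decrease. Distinct members of a staircase are incomparable.

\begin{Lemma}\label{lem:cone}
Let $P_1,\dots,P_r$ and $G_0,\dots,G_s$ be staircases, generating the modules $I$ and $J$ respectively. Set $L_i\coloneqq P_i\vee P_{i+1}$ for $1\leq i<r$ and $Q_j\coloneqq G_{j-1}\vee G_j$ for $1\leq j\leq s$. Suppose that:
\begin{enumerate}
\item[$1)$] for each $0\leq j\leq s$, there exists $i$ with $P_i<G_j$;
\item[$2)$] for each $1\leq i<r$, there exists $j$ with $L_i<Q_j$.
\end{enumerate}
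Then $J\subseteq I$, and
\[
\beta(I/J)=\sum_{i=1}^{r}\eps_{0,|P_i|}+\sum_{i=1}^{r-1}\eps_{1,|L_i|}+\sum_{j=0}^{s}\eps_{1,|G_j|}+\sum_{j=1}^{s}\eps_{2,|Q_j|}.
\]
\end{Lemma}

\begin{proof}
The inclusion follows from (1). By \cite[Section~3.1]{MS05}, the minimal $\ZZ^2$-graded free resolutions of $I$ and $J$ are
\[
0\to\bigoplus_i S(-L_i)\to\bigoplus_i S(-P_i)\qquad\text{and}\qquad 0\to\bigoplus_j S(-Q_j)\to\bigoplus_j S(-G_j).
\]
Lift the inclusion to a $\ZZ^2$-graded map between these resolutions. Its mapping cone
\[
0\longrightarrow\bigoplus_j S(-Q_j)\longrightarrow\bigoplus_j S(-G_j)\oplus\bigoplus_i S(-L_i)\longrightarrow\bigoplus_i S(-P_i)
\]
is a free resolution of $I/J$. An entry of a differential can be a nonzero scalar only if $G_j=P_i$ or $Q_j=L_i$ for some $i,j$. The first equality contradicts (1), because the $P_i$ are incomparable. The points $Q_j=(G_j^x,G_{j-1}^y)$ also form a staircase, so the second equality contradicts (2). The resolution is therefore minimal.
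\end{proof}

\section{Ladders and their modules}\label{sec:ladders}

\subsection{Ladders}
Let $r,s\geq 1$ and set $n\coloneqq r+s$. Consider integers
\[
a_1,\dots,a_r,\qquad b_1,\dots,b_n,\qquad c_1,\dots,c_s,
\]
together with a sequence of pairs $(i_k,j_k)$, for $1\leq k\leq n-1$, that goes from $(1,1)$ to $(r,s)$ by \emph{horizontal steps} $(1,0)$ and \emph{vertical steps} $(0,1)$. For $1\leq k\leq n-1$, define the integer
\begin{equation}\label{eqn:ek}
e_k\coloneqq\sum_{l\leq k}b_l-\sum_{i<i_k}a_i-\sum_{j<j_k}c_j.
\end{equation}
We call these data a \emph{ladder} if:
\begin{enumerate}
\item[(L1)] for $1\leq k\leq n-1$, each of $b_k$, $b_{k+1}$ and $e_k$ is greater than $a_{i_k}$ and less than $c_{j_k}$;
\item[(L2)] $\sum_l b_l\geq\sum_i a_i+\sum_j c_j$.
\end{enumerate}
The \emph{table of the ladder} is $\sum_i\eps_{0,a_i}+\sum_l\eps_{1,b_l}+\sum_j\eps_{2,c_j}$.

\subsection{The module of a ladder}
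Each pair $(i_k,j_k)$ will give a rectangle in $\ZZ^2$ whose lower left, upper left and upper right corners have degrees $a_{i_k}$, $e_k$ and $c_{j_k}$. Consecutive rectangles share a corner, and together they determine two staircases.

\begin{Proposition}\label{prop:ladder}
The table of a ladder is the Betti table of a monomial subquotient.
\end{Proposition}

\begin{proof}
Define points $P_1,\dots,P_r$ and $Q_1,\dots,Q_s$ in $\ZZ^2$ by $P_1=(a_1,0)$ and
\begin{equation}\label{eqn:rectangle}
Q_{j_k}-P_{i_k}=(c_{j_k}-e_k,\ e_k-a_{i_k})\qquad\text{for }1\leq k\leq n-1.
\end{equation}
When these equations are read in order, each involves exactly one new point, so they have a unique solution. Adding the coordinates shows inductively that $|P_i|=a_i$ and $|Q_j|=c_j$. By (L1), both coordinates of \eqref{eqn:rectangle} are positive.

Let $1\leq k\leq n-2$, and write $(i,j)=(i_k,j_k)$ and $b=b_{k+1}$. Suppose first that the step from $k$ to $k+1$ is horizontal. Then $e_{k+1}=e_k+b-a_i$, and comparing \eqref{eqn:rectangle} for $k$ and $k+1$ gives
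\[
P_{i+1}-P_i=(b-a_i,\ a_{i+1}-b).
\]
By (L1) for $k$ and $k+1$, the first coordinate is positive and the second is negative. Hence the point $L_i\coloneqq P_i\vee P_{i+1}$ equals $P_i+(b-a_i,0)$. Both $P_i$ and $P_{i+1}$ are strictly smaller than $Q_j$ in each coordinate, so
\begin{equation}\label{eqn:L}
|L_i|=b_{k+1}\qquad\text{and}\qquad L_i<Q_j.
\end{equation}
Suppose instead that the step is vertical. Then $e_{k+1}=e_k+b-c_j$, and we obtain
\[
Q_{j+1}-Q_j=(c_{j+1}-b,\ b-c_j).
\]
Again the first coordinate is positive and the second is negative, so the point $G_j\coloneqq Q_j\wedge Q_{j+1}$ equals $Q_j-(0,c_j-b)$. Both $Q_j$ and $Q_{j+1}$ are strictly larger than $P_i$ in each coordinate, so
\begin{equation}\label{eqn:G}
|G_j|=b_{k+1}\qquad\text{and}\qquad P_i<G_j.
\end{equation}
Running over all steps shows that $P_1,\dots,P_r$ and $Q_1,\dots,Q_s$ are staircases, and that the degrees of the points $L_1,\dots,L_{r-1},G_1,\dots,G_{s-1}$ are $b_2,\dots,b_{n-1}$ in some order.

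To account for $b_1$ and $b_n$, define
\[
G_0\coloneqq(P_1^x,Q_1^y)\qquad\text{and}\qquad G_s\coloneqq Q_s-(0,c_s-b_n).
\]
Since $e_1=b_1$, we have $G_0-P_1=(0,b_1-a_1)$, so $|G_0|=b_1$ and $P_1<G_0$. Also $|G_s|=b_n$, and \eqref{eqn:ek} and \eqref{eqn:rectangle} for $k=n-1$ give
\[
G_s-P_r=\Big(c_s-e_{n-1},\ \sum_l b_l-\sum_i a_i-\sum_j c_j\Big).
\]
Thus $P_r<G_s$ by (L1) and (L2). The first and second coordinates of $G_0,\dots,G_s$ are
\[
P_1^x<Q_1^x<\dots<Q_s^x\qquad\text{and}\qquad Q_1^y>\dots>Q_s^y>Q_s^y-(c_s-b_n).
\]
These points therefore form a staircase with $G_{j-1}\vee G_j=Q_j$. In view of \eqref{eqn:L} and \eqref{eqn:G}, the hypotheses of Lemma~\ref{lem:cone} hold, and the resulting Betti table is the table of the ladder.
\end{proof}

\section{Rounding a chain decomposition}\label{sec:rounding}

\subsection{Roundable tables}
Let $\beta\in\mathcal{C}$, and let $N_i$ denote the sum of the entries in column $i$. Write
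\[
\qa\colon(0,N_0]\to\ZZ,\qquad\qb\colon(0,N_1]\to\ZZ,\qquad\qc\colon(0,N_2]\to\ZZ
\]
for the non-decreasing, left-continuous step functions that take each value $j$ on an interval of length $\beta_{0,j}$, $\beta_{1,j}$ and $\beta_{2,j}$ respectively. We say that $\beta$ is \emph{roundable} if:
\begin{enumerate}
\item[(R1)] the entries in columns $0$ and $1$ are integers, and so is $N_2$;
\item[(R2)] for $j=1,\dots,N_2$, the average $c_j\coloneqq\int_{j-1}^{j}\qc(z)\,dz$ is an integer;
\item[(R3)] for $j=1,\dots,N_2$ and for each $b$ with $\beta_{1,b}\neq0$, the inequality $b<\qc(z)$ holds either for all $z\in(j-1,j]$ or for none.
\end{enumerate}
In this case, $\qa$ takes a constant value $a_i$ on $(i-1,i]$ for $i=1,\dots,N_0$, and $\qb$ takes a constant value $b_l$ on $(l-1,l]$ for $l=1,\dots,N_1$. The \emph{rounding} of $\beta$ is the table
\[
\overline{\beta}\coloneqq\sum_{i=1}^{N_0}\eps_{0,a_i}+\sum_{l=1}^{N_1}\eps_{1,b_l}+\sum_{j=1}^{N_2}\eps_{2,c_j},
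\]
which agrees with $\beta$ in columns $0$ and $1$. If $\beta$ has integer entries, then $\qc$ is constant on each interval $(j-1,j]$, so $\beta$ is roundable and $\overline{\beta}=\beta$. Only this case is needed for Theorem~\ref{thm:main}.

\subsection{The path of a chain decomposition}
The next result is the main step in the proofs of both theorems.

\begin{Proposition}\label{prop:key}
Let $\beta$ be a roundable table that admits a chain decomposition. Then $\overline{\beta}$ is a sum of tables of ladders and tables of the form $\pi(a,b,\infty)$ or $\pi(a,\infty,\infty)$. In particular, $\overline{\beta}$ is the Betti table of a direct sum of monomial subquotients.
\end{Proposition}

\begin{proof}
The tables $\pi(a,b,\infty)$ and $\pi(a,\infty,\infty)$ are the Betti tables of $x^aS/x^bS$ and $x^aS$, so the second statement follows from the first by Proposition~\ref{prop:ladder}.

We begin by constructing the path. In the chain decomposition \eqref{eqn:chain}, the degree sequences with finite second entry form an initial segment $d^1,\dots,d^g$, and $q_1+\dots+q_g=N_1$. Divide $[0,N_1]$ into consecutive intervals of lengths $q_1,\dots,q_g$. For $t$ in the interior of the $l$-th interval, write $(a(t),b(t),c(t))\coloneqq d^l$. Define a continuous path $(u(t),v(t))$, for $t\in[0,N_1]$, that starts at the origin and has velocity
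\[
(u',v')=\begin{cases}\Big(\dfrac{c-b}{c-a},\dfrac{b-a}{c-a}\Big)&\text{if }c(t)<\infty,\\[2mm](1,0)&\text{if }c(t)=\infty.\end{cases}
\]
Then $u$ is strictly increasing, $v$ is non-decreasing and $u(t)+v(t)=t$. Moreover,
\begin{equation}\label{eqn:balance}
b(t)=a(t)u'(t)+c(t)v'(t)\qquad\text{if }c(t)<\infty.
\end{equation}
Over the $l$-th interval, the quantities $u$, $t$ and $v$ increase by the entries of $q_l\pi(d^l)$ in columns $0$, $1$ and $2$. Since the degree sequences form a chain, each column is traversed in order of increasing degree. For all but finitely many $t$, we therefore have
\begin{equation}\label{eqn:quantiles}
a(t)=\qa(u(t)),\qquad b(t)=\qb(t),\qquad\text{and}\quad c(t)=\qc(v(t))\ \text{ if }c(t)<\infty.
\end{equation}

The path ends at the lattice point $(N_1-N_2,N_2)$. The degrees $a_i$ with $N_1-N_2<i\leq N_0$ contribute the summands $\pi(a_i,\infty,\infty)$ to $\overline{\beta}$. To decompose the rest of $\overline\beta$, cut the path at every lattice point lying on it. Such points are reached at integer times, because $u+v=t$. To the piece that runs from $(u_0,v_0)$ at time $t_0$ to $(u_1,v_1)$ at time $t_1$, assign the degrees
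\[
a_i\ \ (u_0<i\leq u_1),\qquad b_l\ \ (t_0<l\leq t_1),\qquad c_j\ \ (v_0<j\leq v_1).
\]
It suffices to treat one piece. After translating $u$, $v$, $t$ and the indices by integers, we may assume that it runs from $(0,0)$ to $(r,s)$ during the time interval $[0,n]$, where $n=r+s$. Note that $r\geq1$. If $s=0$, then $v$ vanishes on the piece, so the path meets a lattice point at time $1$ and hence $n=1$. In this case $a_1<b_1$ by \eqref{eqn:quantiles}, and the piece contributes $\pi(a_1,b_1,\infty)$.

Suppose now that $s\geq1$. We claim that the piece determines a ladder. For an integer $k$ with $1\leq k\leq n-1$, the numbers $u(k)$ and $v(k)$ add up to $k$ and are not both integers, so neither is an integer. Set
\[
i_k\coloneqq\lceil u(k)\rceil\qquad\text{and}\qquad j_k\coloneqq\lceil v(k)\rceil.
\]
These sequences are non-decreasing, and they satisfy $1\leq i_k\leq r$, $1\leq j_k\leq s$ and $i_k+j_k=k+1$. The pairs $(i_k,j_k)$ therefore go from $(1,1)$ to $(r,s)$ by horizontal and vertical steps.

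To check (L1), fix $k$ and write $(i,j)=(i_k,j_k)$. Once $c(t)$ becomes infinite it remains so, and from then on $v$ is equal to its final value, which is an integer. Since $v(k)$ is not an integer, $c(t)$ is finite until some time later than $k$. For $t$ close to $k$, we have $u(t)\in(i-1,i)$ and $v(t)\in(j-1,j)$. Apply \eqref{eqn:quantiles} and the inequalities $a(t)<b(t)<c(t)$ just before and just after time $k$. This shows that each of $b_k$ and $b_{k+1}$ is greater than $a_i$ and less than some value of $\qc$ on $(j-1,j]$. By (R3), it follows that
\begin{equation}\label{eqn:between}
a_i<b_k\leq b_{k+1}<\qc(z)\qquad\text{for all }z\in(j-1,j].
\end{equation}
Averaging over $z$ gives the part of (L1) that concerns $b_k$ and $b_{k+1}$.

For $e_k$, write $u(k)=i-1+f$ and $v(k)=j-f$ with $0<f<1$. Integrating \eqref{eqn:balance} over $[0,k]$ and using \eqref{eqn:quantiles} gives
\[
\sum_{l\leq k}b_l=\int_0^{u(k)}\qa(z)\,dz+\int_0^{v(k)}\qc(z)\,dz.
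\]
Comparing with \eqref{eqn:ek}, we find that
\[
e_k=fa_i+(1-f)\widetilde{c},
\]
where $\widetilde{c}$ is the average of $\qc$ over $(j-1,j-f]$. We have $a_i<\widetilde{c}$ by \eqref{eqn:between}, and $\widetilde{c}\leq c_j$ because $\qc$ is non-decreasing. Thus $a_i<e_k<c_j$, which proves (L1).

Finally, \eqref{eqn:balance} and \eqref{eqn:quantiles} show that the difference $\sum_l b_l-\sum_i a_i-\sum_j c_j$ for our piece is the integral of $b(t)-a(t)$ over those $t\in[0,n]$ for which $c(t)=\infty$. This is non-negative, so (L2) holds.
\end{proof}

\begin{Example}
Consider the table with generators in degrees $0,2$, relations in degrees $3,3,3,5$ and second syzygies in degrees $5,7$. It has the chain decomposition
\[
\tfrac53\,\pi(0,3,5)+\tfrac7{12}\,\pi(0,3,7)+\tfrac34\,\pi(2,3,7)+\pi(2,5,7).
\]
At times $1,2,3$, the path passes through $(\frac25,\frac35)$, $(\frac67,\frac87)$ and $(\frac85,\frac75)$. We obtain a single ladder, with pairs $(1,1),(1,2),(2,2)$ and with $(e_1,e_2,e_3)=(3,1,4)$. Proposition~\ref{prop:ladder} produces the staircases $(0,0),(3,-1)$ and $(0,3),(2,1),(6,-1)$. The table is therefore the Betti table of $(I/J)(1)$, where $I=(y,x^3)$ and $J=(y^4,x^2y^2,x^6)$.
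\end{Example}

\begin{Corollary}\label{cor:cone}
Every table in $\mathcal{C}$ admits a chain decomposition. If $\beta\in\mathcal{C}$ is roundable, then $\overline{\beta}$ is the Betti table of a direct sum of monomial subquotients.
\end{Corollary}

\begin{proof}
Each pure table has a positive multiple with integer entries, and this multiple is the Betti table of an $S$-module by Proposition~\ref{prop:key}. Taking direct sums shows that every table in $\mathcal{C}$ has a positive multiple that is the Betti table of an $S$-module. The first statement now follows from Theorem~\ref{thm:BS}, and the second from Proposition~\ref{prop:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:BS} shows that (1) implies (2). A table in $\mathcal{C}$ with integer entries is roundable and equal to its rounding, so (2) implies (3) by Corollary~\ref{cor:cone}. Clearly (3) implies (1). Since Betti tables are unchanged by adjoining variables, \eqref{eqn:conjecture} follows.
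\end{proof}

\section{Modules over rational normal curves}\label{sec:curves}

\subsection{Cornering and Betti tables}
Fix $m\geq2$, and recall that $R_p=S_{mp}$. For an $S$-module $M$ and an $R$-module $N$, define
\[
j^*M\coloneqq\bigoplus_{p\in\ZZ}M_{mp}\qquad\text{and}\qquad j_!N\coloneqq S\otimes_RN,
\]
where $S_i\otimes N_p$ is placed in degree $i+mp$. The functor $j^*$ is exact, $j_!$ is its left adjoint, and $j^*j_!N\cong N$. This is an instance of the adjunction between an algebra and a corner of it, which is used to lift modules in \cite{CGGS21,CIK18}. Indeed, graded $S$-modules are representations of a quiver with relations on the vertex set $\ZZ$, and $j^*$ restricts them to the vertices in $m\ZZ$. Kummini and Sam~\cite{KS15} also reduce from $R$ to $S$, and Lemmas~\ref{lem:corner} and~\ref{lem:lift} below are essentially their description of the cone. We give proofs in the form that we need.

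Call a table $\beta\in\mathcal{C}$ \emph{adapted} if its columns $0$ and $1$ are supported in degrees divisible by $m$. For $p\in\ZZ$, the \emph{$p$-th block} is the set $\{mp-m+1,\dots,mp\}$. Note that
\begin{equation}\label{eqn:block}
\text{a multiple of $m$ that is less than one element of a block is less than all of them.}
\end{equation}
For an adapted table $\beta$, set
\[
\rho_p\coloneqq\sum_{\ell=0}^{m-1}\beta_{2,mp-\ell}\qquad\text{and}\qquad\sigma_p\coloneqq\sum_{\ell=0}^{m-1}\ell\,\beta_{2,mp-\ell},
\]
and let $\Phi(\beta)$ be the table $\gamma$ with entries
\begin{equation}\label{eqn:Phi}
\begin{gathered}
\gamma_{0,p}=\beta_{0,mp},\qquad\gamma_{1,p}=\beta_{1,mp},\qquad\gamma_{2,p}=\rho_p+\sigma_p,\\
\gamma_{i,p+i-2}=m(m-1)^{i-3}\sigma_p\quad\text{for }i\geq3.
\end{gathered}
\end{equation}
The map $\Phi$ is linear.

\begin{Lemma}\label{lem:corner}\quad
\begin{enumerate}
\item[$1.$] For every $R$-module $N$, the Betti table of $j_!N$ over $S$ is adapted.
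\item[$2.$] If $M$ is an $S$-module such that $\beta(M)$ is adapted, then the Betti table of $j^*M$ over $R$ is $\Phi(\beta(M))$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Applying $j_!$ to a free presentation of $N$ gives a presentation of $j_!N$ by free modules generated in degrees divisible by $m$. The minimal presentation is a direct summand of this one, and $\beta(j_!N)\in\mathcal{C}$ by Theorem~\ref{thm:BS}. This proves (1).

For (2), let $0\to F_2\to F_1\to F_0$ be the minimal free resolution of $M$. For $i=0,1$, the module $F_i$ is generated in degrees divisible by $m$, so $j^*F_i$ is free over $R$ and $j^*(\mathfrak{m}F_i)=R_{>0}\cdot j^*F_i$. It follows that the exact sequence
\[
0\longrightarrow j^*F_2\longrightarrow j^*F_1\longrightarrow j^*F_0\longrightarrow j^*M\longrightarrow0
\]
gives the first two terms of the minimal free resolution of $j^*M$, and that $j^*F_2$ is the second syzygy module.

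For $0\leq\ell<m$, put $W_\ell\coloneqq j^*(S(\ell))=\bigoplus_{p\geq0}S_{mp+\ell}$. A summand of $F_2$ generated in degree $mp-\ell$ contributes $W_\ell(-p)$ to $j^*F_2$. Applying $j^*$ to the resolution $0\to S(-1)^{\ell}\to S^{\ell+1}\to\mathfrak{m}^\ell(\ell)\to0$ gives
\[
0\longrightarrow W_{m-1}(-1)^{\ell}\longrightarrow R^{\ell+1}\longrightarrow W_\ell\longrightarrow0,
\]
where $R^{\ell+1}\to W_\ell$ is an isomorphism in degree zero and hence a minimal free cover. By iteration, the Betti table of $W_\ell$ is
\begin{equation}\label{eqn:W}
(\ell+1)\,\eps_{0,0}+\sum_{i\geq1}\ell\,m(m-1)^{i-1}\eps_{i,i}.
\end{equation}
Summing over the summands of $F_2$ gives \eqref{eqn:Phi}.
\end{proof}

\subsection{Choosing a lift}
For $m\geq 3$, the map $\Phi$ is not injective, and a table $\gamma$ satisfying the conditions of Theorem~\ref{thm:curve} may have preimages that are not roundable. We choose a preimage in which column $2$ is spread as widely as possible within each block.

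\begin{Lemma}\label{lem:lift}
Suppose that a positive multiple of $\gamma$ is the Betti table of an $R$-module. Then $\gamma=\Phi(\beta)$ for an adapted table $\beta$ whose column $2$ is supported on the first and last elements of the blocks.
\end{Lemma}

\begin{proof}
Lemma~\ref{lem:corner} and the isomorphism $j^*j_!N\cong N$ give $\gamma=\Phi(\beta)$ for some adapted $\beta$. Write $\beta$ as a positive combination of pure tables, all of which are necessarily adapted. By linearity, it suffices to replace each of these by a table with the required support and the same image under $\Phi$.

Only the tables $\pi(a,b,c)$ with $c<\infty$ need attention. Let $c^-$ and $c^+$ be the first and last elements of the block containing $c$. Then $b<c^-$ by \eqref{eqn:block}, so the adapted table
\[
\widehat{\pi}(z)\coloneqq\frac{z-a}{b-a}\,\pi(a,b,z)=\frac{z-b}{b-a}\,\eps_{0,a}+\frac{z-a}{b-a}\,\eps_{1,b}+\eps_{2,z}
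\]
is defined for every $z$ in the block. By \eqref{eqn:Phi}, the table $\Phi(\widehat{\pi}(z))$ is an affine function of $z$ on the block. Hence $\Phi(\widehat{\pi}(c))$ is a rational convex combination of $\Phi(\widehat{\pi}(c^-))$ and $\Phi(\widehat{\pi}(c^+))$.
\end{proof}

\begin{Proposition}\label{prop:roundlift}
Let $\gamma$ and $\beta$ be as in Lemma~{\rm\ref{lem:lift}}. Suppose that $\gamma$ has integer entries and that $m$ divides $\gamma_{3,j}$ for all $j$. Then $\beta$ is roundable, $\overline{\beta}$ is adapted and $\Phi(\overline{\beta})=\gamma$.
\end{Proposition}

\begin{proof}
By \eqref{eqn:Phi}, the entries of $\beta$ in columns $0$ and $1$ are integers, as are
\[
\sigma_p=\gamma_{3,p+1}/m\qquad\text{and}\qquad\rho_p=\gamma_{2,p}-\sigma_p.
\]
Since $N_2=\sum_p\rho_p$, condition (R1) holds. The function $\qc$ takes values in the $p$-th block on an interval of length $\rho_p$. All these lengths are integers, so $\qc$ maps each interval $(j-1,j]$ into a single block. Condition (R3) now follows from \eqref{eqn:block}.

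For (R2), consider the $\rho_p$ unit intervals that map to the $p$-th block. On their union, $\qc$ is non-decreasing and takes at most two values, so it is constant on all but at most one of these intervals. Thus all but at most one of the corresponding averages $c_j$ are integers. The sum of these averages is the integer $mp\rho_p-\sigma_p$, so all of them are integers. This shows that $\beta$ is roundable.

The table $\overline{\beta}$ lies in $\mathcal{C}$ by Corollary~\ref{cor:cone} and Theorem~\ref{thm:BS}. It agrees with $\beta$ in columns $0$ and~$1$, so it is adapted. Exactly $\rho_p$ of the integers $c_j$ lie in the $p$-th block, and their sum is $mp\rho_p-\sigma_p$. The numbers $\rho_p$ and $\sigma_p$ are therefore the same for $\overline{\beta}$ as for $\beta$, and hence $\Phi(\overline{\beta})=\Phi(\beta)=\gamma$.
\end{proof}

\begin{Remark}
The divisibility condition cannot be dropped. By \eqref{eqn:W}, dividing the Betti table of $W_{m-1}$ by $m$ gives the integer table $\sum_{i\geq0}(m-1)^i\eps_{i,i}$. Its entry in column $3$ is not divisible by $m$, so it is not a Betti table over $R$ by Lemma~\ref{lem:corner}.
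\end{Remark}

We can now prove the remaining statement from Section~\ref{sec:intro}.

\begin{proof}[Proof of Theorem~\ref{thm:curve}]
By Lemma~\ref{lem:corner}, the Betti table of an $R$-module $N$ is $\Phi(\beta(j_!N))$, so it satisfies (2) by \eqref{eqn:Phi}. It clearly satisfies (1). Conversely, suppose that $\gamma$ satisfies (1) and (2). Lemma~\ref{lem:lift} and Proposition~\ref{prop:roundlift} provide a roundable table $\beta$ such that $\overline{\beta}$ is adapted and $\Phi(\overline{\beta})=\gamma$. By Corollary~\ref{cor:cone}, there is an $S$-module $M$ with $\beta(M)=\overline{\beta}$, and Lemma~\ref{lem:corner} shows that $j^*M$ has Betti table $\gamma$. The final statement holds because every element of the group generated by the Betti tables over $R$ satisfies (2).
\end{proof}

\end{document}
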